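\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cov}{Cov}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{alg}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
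\title[Whittle's approximation for functional time series]{The exact range of Whittle's approximation for locally stationary functional time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frequency domain methods treat the local Fourier coefficients of a functional time series as independent Gaussian curves. This approximation is studied in the sense of Le Cam, for centred Gaussian series whose spectral density operator, standardized by an unknown covariance operator, has H\"older smoothness $\alpha$ in time and $\beta$ in frequency. It is shown to be valid, for a suitable design, if and only if $1/\min(\alpha,2)+1/\min(\beta,2)<2$. The equivalence is realized in both directions by random orthogonal matrices acting on the time index. No preliminary estimator, dimension reduction or condition on eigenvalues is needed. Outside this range, no finite number of independent Fourier coefficients suffices to simulate the series. As an application, every permutation test for stationarity based on local periodogram operators from sufficiently long blocks is shown to keep its asymptotic level.
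\end{abstract}

\maketitle

\section{Introduction}

Much of the methodology for functional time series rests on second-order stationarity. Local stationarity (Dahlhaus, 1997; van Delft and Eichler, 2018) is the usual framework for describing departures from it. Within this framework, B\"ucher, Dette and Heinrichs (2020) test for stationarity in the time domain, by combining CUSUM statistics for the mean and for finitely many lags. Aue and van Delft (2020) and van Delft, Characiejus and Dette (2021) work with functional discrete Fourier transforms (fDFT's) instead. Each statistic requires its own limit theory, and these theories do not say what the best procedure could achieve, or whether something is lost by working in one domain.

A common answer is suggested by Whittle's approximation: the series should be statistically the same as a family of independent Gaussian curves whose covariance operators are the values of the local spectral density operator. For a fixed number of frequencies of a stationary series, asymptotic independence is proved by Panaretos and Tavakoli (2013). A statement that covers all statistics and all decision problems requires asymptotic equivalence in the sense of Le Cam (1986).

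The closest results concern real-valued Gaussian series. Golubev, Nussbaum and Zhou (2010) prove equivalence for stationary series of Sobolev smoothness above $1/2$. They show that the Fourier transform itself is not an equivalence map, and leave open the problem of finding simple explicit maps. Butucea, Meister and Rohde (2025) prove equivalence of locally stationary series and a bivariate white noise model. Their method requires the covariance matrix of $T$ observations to be close to a known linear space whose dimension $k$ satisfies $k^{10}\log T=o(T)$. Both proofs localize the parameter by a preliminary estimator. This is not available for curves whose serial dependence may sit in any direction of an infinite-dimensional space.

In this paper we determine exactly when Whittle's approximation holds for Gaussian functional time series. With smoothness $\alpha$ in time and $\beta$ in frequency, the condition is
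\begin{equation}\label{eq:thr}
\frac1{\alpha\wedge2}+\frac1{\beta\wedge2}<2 .
\end{equation}
It includes the customary case of Lipschitz dependence on time, as soon as $\beta>1$. The truncation at $2$ has an unexpected consequence. Stationary functional series only need $\beta>1/2$, but if the spectrum may vary over time, however smoothly, then $\beta>2/3$ is necessary. The equivalence maps form random linear combinations of the curves and do not depend on the data. In the stationary case they answer the question of Golubev, Nussbaum and Zhou for H\"older classes. In contrast to B\"ucher, Dette and Heinrichs (2020), we assume throughout that the series is centred and Gaussian.

Several ingredients have well-known ancestors. Randomizing Fourier phases is the surrogate data method of Theiler et al.\ (1992), and products of random plane rotations go back to Kac (1956). Bounding a mixture through a second moment is standard in minimax testing (Ingster and Suslina, 2003). The construction in Section~\ref{subsec:rough} is related to the folding operators of Coifman and Meyer (1991) and to the basis of Bourgain (1988). The lower bound uses the test functions of Korovkin (1960) for positive operators.

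Section~\ref{sec:math} introduces the model. The main result, the explicit maps and the consequences for testing are stated in Section~\ref{sec:main}. An autoregressive example is treated in Section~\ref{sec:ar}, and all proofs are given in Section~\ref{sec:proofs}.

\section{Mathematical Preliminaries}\label{sec:math}

\subsection{Gaussian curves and statistical experiments}
Let $\Hb=L^2([0,1],\R)$, with complexification $\Hb_\C$. We write $N_\C(0,F)$ for the centred Gaussian law on $\Hb_\C$ which has covariance operator $F$ and is invariant under multiplication by $e^{i\phi}$, $\phi\in\R$. For experiments $\Ec=(P_\vartheta)$ and $\Ec'=(P'_\vartheta)$ with the same parameter set, let
\[
\delta(\Ec,\Ec')=\inf_Q\sup_\vartheta\TV(QP_\vartheta,P'_\vartheta),
\]
where $Q$ ranges over Markov kernels and $\TV$ is the total variation distance. Two sequences of experiments are \emph{asymptotically equivalent} if $\delta$ tends to zero in both directions. Every risk function for a bounded loss in one of them is then attainable in the other, up to a uniformly vanishing error.

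\subsection{Locally stationary functional time series}
Let $F(u,\omega)$, $u\in[0,1]$, $\omega\in\R/2\pi\mathbb Z$, denote $2\pi$ times the local spectral density operator. Fix $\alpha,\beta>0$, $L\ge2$ and a sequence $0\le\eps_T\to0$. The sample size $T$ is even, and $\|\cdot\|$ is the Hilbert--Schmidt norm. The H\"older norm of order $\alpha$ is the maximum of the suprema of the derivatives up to order $k=\lceil\alpha\rceil-1$ and the $(\alpha-k)$-H\"older constant of the $k$th derivative.

\begin{condition}[Assumptions on the model]\label{cond}\
\begin{enumerate}
\item[(A1)] \textbf{Spectral Condition.} $F=K^{1/2}fK^{1/2}$, where $K$ is an injective covariance operator on $\Hb$ and $f=\Id+a\ge L^{-1}\Id$. The operators $a(u,\omega)$ on $\Hb_\C$ are self-adjoint and Hilbert--Schmidt, and $a(u,-\omega)=\overline{a(u,\omega)}$.
\item[(A2)] \textbf{Smoothness Condition.} With respect to $\|\cdot\|$, the functions $a(\cdot,\omega)$ and $a(u,\cdot)$ have H\"older norm at most $L$, of order $\alpha$ and $\beta$, respectively.
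\item[(A3)] \textbf{Local Stationarity.} $(X_1,\dots,X_T)$ is centred Gaussian with $\cov(X_s,X_t)=K^{1/2}\Sigma_{st}K^{1/2}$, where
\[
\sum_{s,t=1}^T\Big\|\Sigma_{st}-c_{s-t}\Big(\frac{s\wedge t}T\Big)\Big\|^2\le\eps_T^2,\qquad
c_h(u)=\frac1{2\pi}\int_{-\pi}^\pi e^{ih\omega}f(u,\omega)\,d\omega .
\]
\end{enumerate}
\end{condition}

By the Feldman--H\'ajek theorem, the form of $F$ in (A1) expresses that the laws $N_\C(0,F(u,\omega))$ are not mutually singular. The operator $K$ is unknown and otherwise arbitrary, and no decay of $a$ in any basis is required.

Let $\Ec_T$ be the experiment of observing $X_1,\dots,X_T$, indexed by all $(K,a,\Sigma)$ satisfying Condition~\ref{cond}. A \emph{design} is a finite family $\xi$ of points $\xi_i\in[0,1]\times[0,\pi]$. In the \emph{Whittle experiment} $\Wc_\xi$, which has the same parameter set, one observes
\[
Z_i\sim N_\C(0,F(\xi_i))\quad\text{independently}.
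\]
We identify $Z_i$ with the two real curves $\sqrt2\,\mathrm{Re}\,Z_i$ and $\sqrt2\,\mathrm{Im}\,Z_i$.

\subsection{Further Notation}
The operator norm is $\|\cdot\|_\op$. A scalar matrix acts on a vector of curves by forming linear combinations. The constants $c,C$, and those implied by $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $\alpha,\beta,L$ unless stated otherwise. For matrices, $O(\cdot)$ refers to $\|\cdot\|$.

\section{Equivalence with independent Fourier coefficients}\label{sec:main}

\subsection{The smoothness threshold}

\begin{theorem}\label{theo:main}
(i) If \eqref{eq:thr} holds, there are designs $\xi^T$ with $T/2$ points such that $\Ec_T$ and $\Wc_{\xi^T}$ are asymptotically equivalent. In each direction, the kernel multiplies the vector of curves by an independent random orthogonal $T\times T$ matrix whose law depends only on $T,\alpha,\beta,L$.

(ii) If \eqref{eq:thr} fails, then $\liminf_{T\to\infty}\inf_\xi\delta(\Wc_\xi,\Ec_T)>0$, where the infimum is over all designs of any size.
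\end{theorem}

Part (i) also holds for $\Hb=\R^d$, with the same matrices and uniformly in $d$. The proof of (ii) uses $\dim\Hb=\infty$. It shows that every kernel then behaves like a random linear map on the time index. Such a map can only form positive averages of $f$, so it cannot exploit more than two derivatives, and the uncertainty principle limits how local these averages can be.

\subsection{Explicit equivalence maps}\label{subsec:maps}
The maps are simplest when $\alpha>1$. Let $\mathcal P$ be a partition of $\{1,\dots,T\}$ into intervals of even length, called blocks. For $I\in\mathcal P$, let $u_I$ be the average of $t/T$ over $t\in I$, and define the local fDFT
\begin{equation}\label{eq:dft}
\widehat X_{I,\omega}=|I|^{-1/2}\sum_{t\in I}e^{-i\omega t}X_t,\qquad \omega=\frac{(2k-1)\pi}{|I|},\quad k=1,\dots,\frac{|I|}2 .
\end{equation}
This is an orthogonal transformation of the data. The points $(u_I,\omega)$ form the design of $\mathcal P$. For an integer $M\ge4$ and $\theta\in[0,1)$, let $\mathcal P_\theta$ be the partition obtained by cutting after the times
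\[
2\Big\lfloor\frac T2\,\Lambda\Big(\frac{j+\theta}M\Big)\Big\rfloor,\qquad j\in\mathbb Z,\quad 1\le j+\theta\le M-1,\qquad\text{where }\Lambda(x)=\sin^2\frac{\pi x}2 .
\]

\begin{alg}[From the series to independent coefficients]\label{alg:f}
Compute the local fDFT for $\mathcal P$, and multiply each coefficient by its own independent uniform phase $e^{i\phi}$.
\end{alg}

\begin{alg}[From independent coefficients to the series]\label{alg:b}\
\begin{enumerate}
\item Given Whittle data on the design of $\mathcal P_0$, invert \eqref{eq:dft}.
\item Repeat the following step a Poisson$(T\log T)$ number of times. Draw $\theta$ uniformly from $[0,1)$, and choose one of the $T/2$ coefficients of the current series for $\mathcal P_\theta$ at random. Multiply it by $i$ or $-i$ with equal probability, and leave the other coefficients unchanged.
\end{enumerate}
\end{alg}

\begin{theorem}\label{theo:maps}
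Let $1<\alpha\le2$, $1/2<\beta<1$ and $\rho=\sqrt T\{(M/T)^\beta+M^{-\alpha}\}$. Suppose that Condition~\ref{cond} is met.

(a) Let $\mathcal P$ be $\mathcal P_0$ or a partition into $M$ blocks of equal even length. The law of the output of Algorithm~\ref{alg:f} is within $C(\rho+\eps_T)$, in total variation, of the Whittle law for the design of $\mathcal P$.

(b) The law of the output of Algorithm~\ref{alg:b} is within $C(\rho\log T+\eps_T)$ of the law of $(X_1,\dots,X_T)$.

If $F$ does not depend on $u$, the term $M^{-\alpha}$ may be deleted from $\rho$.
\end{theorem}

\begin{remark}
For stationary series take $M=4$. The $l$th smallest design frequency is $2\pi l/T+O(1/T)$, so moving the design to the Fourier frequencies costs $O(T^{1/2-\beta})$ by \eqref{eq:tv} below. The two algorithms, together with sorting, are therefore explicit equivalence maps for every $\beta>1/2$ and in every dimension.
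\end{remark}

\subsection{Testing for second-order stationarity}\label{subsec:test}
Stationarity at all lags is the hypothesis $H_0$ that $F$ does not depend on $u$. In $\Wc_\xi$ the periodogram operators $Z_iZ_i^*$ are sufficient. Hence, under \eqref{eq:thr}, the power function of any test of $H_0$, in either domain, is matched up to $o(1)$ by a test based on independent periodogram operators, and conversely.

Theorem~\ref{theo:maps} also provides critical values. Divide the sample into $M\ge4$ blocks of even length $N=T/M$, and let $S$ be any real statistic of the operators $\widehat X_{I,\omega}\widehat X_{I,\omega}^*$. Obtain $S^{(1)},\dots,S^{(r)}$ by permuting the blocks at random, independently for each frequency and each replicate. Put $p=(1+\#\{l:S^{(l)}\ge S\})/(r+1)$.

\begin{corollary}\label{cor:perm}
Under $H_0$ and Condition~\ref{cond} with $1/2<\beta<1$,
\[
\pr(p\le x)\le x+C(\sqrt T N^{-\beta}+\eps_T)\qquad\text{for all }x\in[0,1],
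\]
where $C$ does not depend on $S$, $r$ or $K$.
\end{corollary}

\section{Time-varying functional AR processes}\label{sec:ar}

The following is a Gaussian version, with deterministic operators, of the model in Section 4 of B\"ucher, Dette and Heinrichs (2020). Let $(X_t)$ be the causal solution of
\[
X_t=A(t/T)X_{t-1}+\eta_t ,
\]
where the $\eta_t$ are independent $N(0,K)$, $K$ is injective, and $A(u)=A(0)$ for $u\le0$.

\begin{lemma}\label{lem:ar}
Suppose that $A(u)K^{1/2}=K^{1/2}B(u)$, where $B$ is a Lipschitz map into the Hilbert--Schmidt operators and $\sup_u\|B(u)\|_\op\le q<1$. Then Condition~\ref{cond} holds with $\alpha=1$, $\beta=2$ and $\eps_T=O(T^{-1/2})$. All constants depend only on $q$ and the Lipschitz norm of $B$.
\end{lemma}

Thus Theorem~\ref{theo:main}(i) applies, with $K$ and $A$ both unknown.

\section{Proofs}\label{sec:proofs}

Let $(\lambda_i,e_i)$ be the eigenpairs of $K$, and replace each curve $X$ by its first $d$ scores $\lambda_i^{-1/2}\langle X,e_i\rangle$. This commutes with scalar matrices. It replaces $K$ by $\Id$, and $a$ and $\Sigma_{st}$ by compressions that satisfy Condition~\ref{cond} with the same constants. A total variation distance between laws of curves is the limit of the distances between the laws of their scores. For the upper bounds we may therefore assume that $\Hb=\R^d$ and $K=\Id$, provided that nothing depends on $d$.

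We use two standard facts. First, if $\Sigma\ge L^{-1}\Id$, Pinsker's inequality gives
\begin{equation}\label{eq:tv}
\TV\big(N(0,\Sigma),N(0,\Sigma')\big)\lesssim\|\Sigma-\Sigma'\|.
\end{equation}
Second, for $m\ge1$, a de la Vall\'ee Poussin mean of $f(u,\cdot)$ is a trigonometric polynomial of degree less than $m$ with uniform error $O(m^{-\beta})$. Its coefficients are no larger in norm than the $c_h(u)$. Hence $\sum_{|h|\ge m}\|c_h(u)\|^2\lesssim m^{-2\beta}$, and dyadic summation yields, for $1/2<\beta<2$,
\begin{equation}\label{eq:coef}
\sum_{|h|\ge m}\|c_h(u)\|\lesssim m^{1/2-\beta},\qquad
\sum_{h\ne0}\Big(1\wedge\frac{h^4}{m^4}\Big)\|c_h(u)\|^2\lesssim m^{-2\beta}.
\end{equation}

Let $\Op_n(f)$ be the block matrix $(c_{s-t}(s/n))_{s,t\le n}$. Each entry $c_{s-t}((s\wedge t)/T)$ is the corresponding entry of $\Op_T(f)$ or of its transpose. So the matrix $\Sigma$ in (A3) satisfies
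\begin{equation}\label{eq:conv}
\|\Sigma-\Sigma'\|\le\eps_T+2\|\Op_T(f)-\Sigma'\|\qquad\text{for every symmetric }\Sigma'.
\end{equation}
We write \emph{$\Sigma\leadsto\Sigma'$ with error $\eps$} if an independent random scalar orthogonal matrix, whose law depends neither on $f$ nor on $d$, maps $N(0,\Sigma)$ to a law within $\eps$ of $N(0,\Sigma')$. Errors add under composition.

\subsection{A fundamental lemma on random rotations}

Let $\nu$ be a finite measure on the orthogonal $n\times n$ matrices, and put
\[
\Delta_R(\Sigma)=R\Sigma R^\top-\Sigma,\qquad\Lc\Sigma=\int\Delta_R(\Sigma)\,\nu(dR).
\]
Consider the process that jumps from $y$ to $Ry$ at rate $\nu(dR)$. The next lemma shows that it stays nearly Gaussian if different jumps change the covariance in nearly orthogonal directions. The total change may be large.

\begin{lemma}\label{lem:fund}
Let $(\Sigma_s)_{s\le\tau}$ be a $C^1$ path with $\Sigma_s\ge L^{-1}\Id$ and $\|\Delta_R(\Sigma_s)\|\le1/(2L)$ for $\nu$-almost all $R$. Running the process for time $\tau$ gives $\Sigma_0\leadsto\Sigma_\tau$ with error
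\[
\int_0^\tau\Big\{L\|\dot\Sigma_s-\Lc\Sigma_s\|+L^2\Big\|\int\Delta_R(\Sigma_s)^{\otimes2}\,\nu(dR)\Big\|\Big\}\,ds .
\]
\end{lemma}

\begin{proof}
Densities evolve under the $L^1$-contraction semigroup generated by $\mathcal Aq=\int(q\circ R^\top-q)\,\nu(dR)$. If $q_s$ is the density of $N(0,\Sigma_s)$, then
\[
q_\tau-e^{\tau\mathcal A}q_0=\int_0^\tau e^{(\tau-s)\mathcal A}(\dot q_s-\mathcal Aq_s)\,ds .
\]
It therefore suffices to bound half the $L^2(q_s)$-norm of $(\dot q_s-\mathcal Aq_s)/q_s$ by the stated integrand.

Use the coordinates $x=\Sigma_s^{-1/2}y$, in which $q_s$ is standard normal. Let $H_k(G)$ be the Hermite (Wick) polynomial of a $k$-tensor $G$. These polynomials are linear in $G$, orthogonal for different $k$, and satisfy
\[
\ex H_k(G)^2\le k!\|G\|^2,\qquad \ex\big[H_k(G)e^{\langle z,x\rangle-|z|^2/2}\big]=\langle G,z^{\otimes k}\rangle .
\]
For symmetric $B$ with $\|B\|<1$, the density of $N(0,\Id+B)$ with respect to $N(0,\Id)$ is $\sum_{k\ge0}H_{2k}(B^{\otimes k})/(2^kk!)$. Indeed, the series converges in $L^2$ because $(2k)!\le(2^kk!)^2$, and both functions integrate $e^{\langle z,x\rangle-|z|^2/2}$ to $e^{z^\top Bz/2}$. With $B_R=\Sigma_s^{-1/2}\Delta_R(\Sigma_s)\Sigma_s^{-1/2}$, we obtain
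\[
\frac{\dot q_s-\mathcal Aq_s}{q_s}=\frac12H_2\big(\Sigma_s^{-1/2}(\dot\Sigma_s-\Lc\Sigma_s)\Sigma_s^{-1/2}\big)-\sum_{k\ge2}\frac1{2^kk!}H_{2k}\Big(\int B_R^{\otimes k}\,d\nu\Big).
\]
The first term has norm at most $L\|\dot\Sigma_s-\Lc\Sigma_s\|$. Since $\|B_R\|\le1/2$, the squared norm of the series is at most
\[
\sum_{k\ge2}\iint\langle B_R,B_{R'}\rangle^k\,d\nu\,d\nu\le\frac43\Big\|\int B_R^{\otimes2}\,d\nu\Big\|^2\le\frac43L^4\Big\|\int\Delta_R(\Sigma_s)^{\otimes2}\,d\nu\Big\|^2 .
\]
The last step uses that $\Delta\mapsto\Sigma_s^{-1/2}\Delta\Sigma_s^{-1/2}$ has norm at most $L$.
\end{proof}

A \emph{system} is an orthonormal set $\Psi\subset\C^n$ that is closed under conjugation. Its elements are called atoms. Let $P_\psi$ be the projection on $\psi$, let $P_\perp$ be the projection on $\Psi^\perp$, and define
\begin{gather*}
\Pi_\Psi\Sigma=\sum_{\psi\in\Psi}P_\psi\Sigma P_\psi+P_\perp\Sigma P_\perp,\\
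r_\psi(\Sigma)=\|(\Id-P_\psi)\Sigma P_\psi\|^2,\qquad
\Vc_\Psi(\Sigma)=\Big(\sum_{\psi\in\Psi}r_\psi(\Sigma)^2\Big)^{1/2}.
\end{gather*}
The function $\Vc_\Psi$ is convex. Suppose that $\Psi$ is a basis without real atoms, and that its atoms have labels $\xi_\psi=(u,\omega)$ with $\xi_{\bar\psi}=(u,-\omega)$. Then we call $D=\sum_\psi P_\psi\otimes f(\xi_\psi)$ a \emph{Whittle covariance}. The law $N(0,D)$ is an orthogonal image of the corresponding Whittle law.

For a system $\Psi$, let $\nu_\Psi$ perform the following move at rate one for each set $\{\psi,\bar\psi\}$. If $\psi\ne\bar\psi$, multiply $\psi$ by $\pm i$ and $\bar\psi$ by $\mp i$. If $\psi=\bar\psi$, multiply $\psi$ by $\pm1$. Both signs are equally likely. Write matrices in blocks according to the atoms and $\Psi^\perp$. The associated operator $\Lc_\Psi$ annihilates diagonal blocks, multiplies blocks between different atoms by $-2$, and multiplies blocks between an atom and $\Psi^\perp$ by $-1$.

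\begin{corollary}\label{cor:mix}
(a) If $\Sigma\ge L^{-1}\Id$, then $\Sigma\leadsto\Pi_\Psi\Sigma$ with error $O(\Vc_\Psi(\Sigma))$. If there are no real atoms, this is achieved by independent uniform phases.

(b) Let $(\Psi_\theta,D_\theta)$ be finitely many systems and covariances with $D_\theta\ge L^{-1}\Id$ and $\|D_\theta-\Id\|\lesssim\sqrt n$. Suppose that, for some $\gamma\in\{1,2\}$ and all $\theta,\theta'$,
\[
\Lc_{\Psi_\theta}D_{\theta'}=\gamma(D_\theta-D_{\theta'})+O(\rho),\qquad\Vc_{\Psi_\theta}(D_{\theta'})\lesssim\rho .
\]
For a probability vector $\mu$, put $D_\mu=\sum\mu_\theta D_\theta$. Then $D_\mu\leadsto D_{\mu'}$ with error $O(\rho\log n+1/n)$ for all $\mu,\mu'$. This is achieved by running $\sum\mu'_\theta\nu_{\Psi_\theta}$ for time $2\log n$.
\end{corollary}

\begin{proof}
For a move $R$ at $\psi$, the matrix $\Delta_R(\Sigma)$ is supported on the off-diagonal blocks in the rows and columns of $\psi$ and $\bar\psi$. Each block is at most twice as large as that of $\Sigma$. Hence $\|\Delta_R\|^2\lesssim r_\psi=r_{\bar\psi}$. For a move $R'$ at $\psi'\notin\{\psi,\bar\psi\}$,
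\[
|\langle\Delta_R,\Delta_{R'}\rangle|\lesssim\|P_{\psi'}\Sigma P_\psi\|^2+\|P_{\bar\psi'}\Sigma P_\psi\|^2,
\]
and the right side sums over $\psi'$ to at most $2r_\psi$. Consequently,
\[
\Big\|\int\Delta_R^{\otimes2}\,d\nu_\Psi\Big\|^2=\iint\langle\Delta_R,\Delta_{R'}\rangle^2\,d\nu_\Psi\,d\nu_\Psi\lesssim\Vc_\Psi(\Sigma)^2 .
\]
We may assume that $\Vc_\Psi(\Sigma)$ in (a) and $\rho$ in (b) are small, as the claims are otherwise trivial. This gives the bound on $\|\Delta_R\|$ required in Lemma~\ref{lem:fund}.

For (a), take $\Sigma_s=e^{s\Lc_\Psi}\Sigma$. It is an average of orthogonal conjugates of $\Sigma$, it tends to $\Pi_\Psi\Sigma$, and $\Vc_\Psi(\Sigma_s)\le e^{-2s}\Vc_\Psi(\Sigma)$. Follow the process by independent uniform phases (signs for real atoms). These preserve $N(0,\Pi_\Psi\Sigma)$ and absorb all earlier moves, so we may let $\tau\to\infty$.

For (b), take $\Sigma_s=D_{\mu'}+e^{-\gamma s}(D_\mu-D_{\mu'})$. This is a convex combination of the $D_\theta$. Thus $\Vc_{\Psi_\theta}(\Sigma_s)\lesssim\rho$ and $\Lc\Sigma_s=\gamma(D_{\mu'}-\Sigma_s)+O(\rho)=\dot\Sigma_s+O(\rho)$. Apply Lemma~\ref{lem:fund} with $\tau=2\log n$, and then \eqref{eq:tv}.
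\end{proof}

\subsection{Proofs for Sections \ref{subsec:maps} and \ref{subsec:test}}

We may assume that $\ell=T/M^2$ exceeds a large constant, since otherwise $\rho\gtrsim1$. The $j$th block of $\mathcal P_\theta$ from the nearer end then has length $\asymp j\ell$. Overlapping blocks of $\mathcal P_\theta$ and $\mathcal P_{\theta'}$ have lengths differing by $O(\ell)$. Before rounding, each cut moves with $\theta$ at a speed comparable to the lengths of the adjacent blocks. In particular,
\begin{equation}\label{eq:len}
\max_I|I|\lesssim T/M,\qquad\sum_I|I|^{1-2\beta}\lesssim\ell^{1-2\beta}M^{2-2\beta}=T(M/T)^{2\beta},
\end{equation}
and the same bounds hold for $M$ equal blocks.

Let $I_\theta(s)$ be the block of $\mathcal P_\theta$ containing $s$, and let $\ex_\theta$ denote integration over $\theta\in[0,1)$. We claim that
\begin{equation}\label{eq:unb}
\ex_\theta u_{I_\theta(s)}=\frac sT+O(M^{-2}),\qquad
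\frac1{|I|}\sum_{s\in I}u_{I_{\theta'}(s)}=u_I+O(M^{-2})\quad(I\in\mathcal P_\theta).
\end{equation}
Both claims are trivial within $O(\ell)$ of either end of the sample. Elsewhere, define $x$ by $T\Lambda(x)=2\lceil s/2\rceil$. The endpoints of $I_\theta(s)$ are $T\Lambda(x-U/M)+O(1)$ and $T\Lambda(x+(1-U)/M)+O(1)$, with $U$ uniform on $[0,1]$. Taylor's formula gives the first claim. For the second, the cuts interlace, so $I=(y-p,y+q]$, where $y$ separates blocks $I',I''\in\mathcal P_{\theta'}$ that cover $I$. The difference of the two sides is
\[
\frac1{2T}\Big(\frac{q|I''|-p|I'|}{|I|}-(q-p)\Big)=O(\ell/T).
\]

For a partition $\mathcal P$, let $\Psi_{\mathcal P}$ consist of the atoms $|I|^{-1/2}e^{i\omega t}1_I(t)$ with $I\in\mathcal P$ and $e^{i\omega|I|}=-1$, labelled by $(u_I,\omega)$. Let $D_{\mathcal P}$ be its Whittle covariance. We abbreviate the index $\mathcal P_\theta$ by $\theta$ and put $\bar D=\ex_\theta D_\theta$, which is a finite convex combination.

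\begin{lemma}\label{lem:blocks}
(a) $\|\bar D-\Op_T(f)\|\lesssim\rho$.

(b) The bound $\|\Pi_{\Psi_{\mathcal P}}D-D_{\mathcal P}\|+\Vc_{\Psi_{\mathcal P}}(D)\lesssim\rho$ holds for $\mathcal P=\mathcal P_\theta$ and $D=D_{\theta'}$. It also holds for $D=\bar D$ and either partition in Theorem~\ref{theo:maps}(a).
\end{lemma}

\begin{proof}
(a) Fix a row $s$ and let $I=I_\theta(s)$. Let $m$ be the distance from $s$ to $\{1,\dots,T\}\setminus I$. We compare row $s$ of $D_\theta$ with the row $(c_{s-t}(u_I))_{t\le T}$. By Parseval's identity, a uniform change of size $\eta$ in $f(u_I,\cdot)$ changes either row by at most $\eta$. At cost $O(m^{-\beta})$ we may thus replace $f(u_I,\cdot)$ by its de la Vall\'ee Poussin mean of degree less than $m$. The two rows then coincide, unless $I$ is an end block.

The speed of the cuts gives $\pr_\theta(m\le x)\lesssim x/|I_0(s)|$, so $\ex_\theta m^{-\beta}\lesssim|I_0(s)|^{-\beta}$. By \eqref{eq:unb} and Taylor's formula, $\ex_\theta f(u_I,\omega)=f(s/T,\omega)+O(M^{-\alpha})$. By \eqref{eq:len}, the squares of these errors sum over $s$ to $O(\rho^2)$.

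It remains to treat the end blocks, say $I=\{1,\dots,k\}$. Here we first replace $u_I$ by $0$, at cost $O(M^{-2})$. The entries that would lie at times $t\le0$ reappear, with opposite sign, at $t+k$. After averaging over $\theta$, the additional entry in column $t$ has norm at most $\sum_{j\ge t}\pr_\theta(k=j)\|c_{s+j-t}(0)\|$. Since $\pr_\theta(k=j)\lesssim1/\ell$, Young's inequality and \eqref{eq:coef} bound the norm of this additional row by $C\ell^{-1/2}s^{1/2-\beta}$. The squares sum over $s\lesssim\ell$ to $O(\ell^{1-2\beta})=O(\rho^2)$.

(b) Let $\psi\in\Psi_{\mathcal P}$ have block $I$ and label $(u,\omega)$. Choose $\psi'\in\Psi_{\theta'}$ with probability $|\langle\psi,\psi'\rangle|^2$, and denote its label by $(u',\omega')$. Then
\[
\psi^*D_{\theta'}\psi=\ex f(u',\omega'),\qquad r_\psi(D_{\theta'})\le\ex\|f(u',\omega')-f(u,\omega)\|^2 .
\]
The block $I'$ is chosen with probability $|I\cap I'|/|I|$, and $|u'-u|\lesssim1/M$. With $|\omega'-\omega|$ the distance on the circle,
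\[
|\langle\psi,\psi'\rangle|^2\lesssim\frac{|I\cap I'|^2\wedge|\omega'-\omega|^{-2}}{|I||I'|}.
\]
Summing over the frequencies of $I'$, which have spacing $2\pi/|I'|$, gives
\[
\ex|\omega'-\omega|^\beta\lesssim\frac1{|I|}\sum_{I'}|I\cap I'|^{1-\beta}\le 2|I|^{-\beta}+\sum_{I'\subset I}\frac{|I'|}{|I|}|I'|^{-\beta}=:b_I .
\]
Jensen's inequality and \eqref{eq:len} show that $\sum_I|I|b_I^2\lesssim T(M/T)^{2\beta}$. By (A2),
\[
\psi^*D_{\theta'}\psi-f(u,\omega)=\partial_uf(u,\omega)\,\ex(u'-u)+O(b_I+M^{-\alpha}),\qquad r_\psi(D_{\theta'})\lesssim b_I+M^{-2}.
\]
By \eqref{eq:unb}, $\ex(u'-u)=O(M^{-2})$ if $\mathcal P=\mathcal P_\theta$, and the same holds for any $\mathcal P$ after averaging over $\theta'$. Sum the squares over $\psi$, using convexity for the average over $\theta'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:maps}]
By Lemma~\ref{lem:blocks}(a), \eqref{eq:conv} and \eqref{eq:tv}, the law of the series is within $O(\rho+\eps_T)$ of $N(0,\bar D)$. Part (a) follows from Lemma~\ref{lem:blocks}(b) and Corollary~\ref{cor:mix}(a). Each $\Psi_\theta$ is a basis, so $\Lc_{\Psi_\theta}D=2(\Pi_{\Psi_\theta}D-D)$. Corollary~\ref{cor:mix}(b) with $\gamma=2$ gives $D_0\leadsto\bar D$ with error $O(\rho\log T)$, and the process used there is that of Algorithm~\ref{alg:b}. All terms $M^{-\alpha}$ and $M^{-2}$ in the error bounds arose from changing $u$, which proves the last assertion.
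\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:perm}]
Periodogram operators are not affected by phases. Under $H_0$, the Whittle law is invariant under the permutations used, so $\pr(p\le x)\le x$ under that law. Now apply Theorem~\ref{theo:maps}(a).
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}(i)}\label{subsec:rough}

If $\alpha>1$, we can decrease the exponents so that $1<\alpha\le2$, $\beta<1$ and \eqref{eq:thr} still holds. Theorem~\ref{theo:maps} with $M\asymp T^{\beta/(\alpha+\beta)}$ then proves the claim.

If $\alpha\le1$, we may likewise assume that $1<\beta<2$. Sharp cuts are now too costly. Instead, we extract tapered coefficients from half of the data in such a way that the remainder is a shorter series with the same $f$.

For large even $n$, choose an even $b\asymp n^{\alpha/(\alpha+\beta)}$ and put $\rho_n=\sqrt n\{(b/n)^\alpha+b^{-\beta}\}$. By \eqref{eq:thr}, $\rho_n$ is of the order of a negative power of $n$. Let $w(t)=\sin(\pi t/2b)1_{[0,2b]}(t)$, and define
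\[
\chi_t(u)=\Big(\frac{n+2b}b\Big)^{1/2}w\big((n+2b)u-t\big),\qquad
\Gamma_n=\Big(\int_0^1\chi_s(u)\chi_t(u)c_{s-t}(u)\,du\Big)_{s,t\le n}.
\]
The functions $\chi_t(u)e^{-it\omega}$ are orthonormal for $du\,d\omega/2\pi$, and $\Gamma_n$ is the compression to their span of multiplication by $f$. Hence $\Gamma_n\ge L^{-1}\Id$ and $\|\Gamma_n-\Id\|\le L\sqrt n$.

Replacing $c_{s-t}(u)$ by $c_{s-t}(s/n)$ changes row $s$ by $O((b/n)^\alpha)$. This follows from Minkowski's inequality and Parseval's identity, since $\int\chi_s\max_t\chi_t\lesssim1$. Moreover, $\int\chi_s\chi_t=1-O(1\wedge(s-t)^2/b^2)$. So \eqref{eq:coef} yields
\begin{equation}\label{eq:gam}
\Gamma_n=\Op_n(f)+O(\rho_n).
\end{equation}

\begin{lemma}\label{lem:half}
Let $J=\lfloor n/2b\rfloor$, $n'=n-bJ$ and $u_j=(2j+1)b/n$. Let $D$ be a Whittle covariance for the design $(u_j,(2k-1)\pi/b)$, $0\le j<J$, $1\le k\le b/2$. Then $\Gamma_n\leadsto\Gamma_{n'}\oplus D$ and $\Gamma_{n'}\oplus D\leadsto\Gamma_n$, each with error $O(\rho_n\log n)$.
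\end{lemma}

\begin{proof}
For $\sigma=\pm1$, define an orthogonal map $U_\sigma:x\mapsto(y,z^0,\dots,z^{J-1})$ as follows. For $0\le j<J$, $1\le m\le b$ and $\phi_m=\pi m/2b$, let
\begin{align*}
y_{jb+m}&=\sigma^j(x_{2jb+m}\cos\phi_m+\sigma x_{2jb+b+m}\sin\phi_m),\\
z^j_m&=x_{2jb+m}\sin\phi_m-\sigma x_{2jb+b+m}\cos\phi_m .
\end{align*}
For the remaining times, let $y_{Jb+m}=\sigma^Jx_{2Jb+m}$. Extend $z^j$ to $\mathbb Z$ by $z^j_{m+b}=-\sigma z^j_m$. Then
\begin{equation}\label{eq:yz}
y_m=\sum_{j=0}^J\sigma^jp_j(m)x_{m+jb},\qquad z^j_m=\sum_{l\in\mathbb Z}(-\sigma)^lw(m+lb)x_{2jb+m+lb}.
\end{equation}
Here $p_j(m)=w(m-jb+b)$, except that $p_J(m)=1$ for $m\ge Jb$. In each formula, the weights form a unit vector that is $O(1/b)$-Lipschitz in $m$. Two such vectors at distance $h$ thus have inner product $1-O(h^2/b^2)$.

Let $C_j$ be the $b\times b$ block matrix with entries $b^{-1}\sum_\omega e^{i\omega(m-m')}f(u_j,\omega)$, the sum being over $e^{ib\omega}=-\sigma$. Put
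\[
D_\sigma=U_\sigma^\top(\Gamma_{n'}\oplus C_0\oplus\dots\oplus C_{J-1})U_\sigma .
\]
Then $D_{+1}$ is an orthogonal conjugate of $\Gamma_{n'}\oplus D$. Let $E_\sigma$ be the part of $\Gamma_n$ that corresponds to the covariances between $y$ and the $z^j$. We show that
\begin{equation}\label{eq:two}
\Gamma_n=D_\sigma+E_\sigma+O(\rho_n),\qquad D_{+1}+D_{-1}=2\Gamma_n+O(\rho_n).
\end{equation}

\emph{Step 1: Reduction to a stationary banded model.} By \eqref{eq:gam}, we may replace $\Gamma_n$ and $\Gamma_{n'}$ by $\Op_n(f)$ and $\Op_{n'}(f)$. We compare row by row, using the coordinates $(y,z)$ for the first identity and $x$ for the second. Each row and column of $U_\sigma$ has at most two nonzero entries. So a given row involves $f(u,\cdot)$ for boundedly many $u$, all within $O(b/n)$ of each other. By Parseval's identity, we may replace all of these by one de la Vall\'ee Poussin mean of degree less than $b/4$, at cost $O((b/n)^\alpha+b^{-\beta})$ per row. Denote its coefficients by $c_h$.

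Call a term \emph{small} if it is $c_h$ times a scalar of order $h^2/b^2$. Below, each entry contains boundedly many terms, and each $h$ occurs boundedly often in a row. By \eqref{eq:coef}, small terms therefore contribute $O(b^{-\beta})$ per row.

\emph{Step 2: The first identity.} Let $\cov(x_s,x_t)=c_{s-t}$ and use \eqref{eq:yz}. In $\cov(y_m,y_{m'})$, the terms with equal $j$ add up to $c_{m-m'}$ plus a small term. Terms with different $j$ involve times in disjoint intervals, and the weights vanish at the endpoints that separate these intervals. At lag $h$ both weights are $O(|h|/b)$, so these terms are small. The same argument applies to $\cov(z^j_m,z^{j'}_{m'})$ for $j\ne j'$. Finally, with $h=m-m'+kb$,
\[
\cov(z^j_m,z^j_{m'})=\sum_k(-\sigma)^kc_h\sum_lw(m'+h+lb)w(m'+lb).
\]
Up to small terms this equals $\sum_k(-\sigma)^kc_{m-m'+kb}$, which is the entry of $C_j$.

\emph{Step 3: The second identity.} Let $(P_t,Q_t)=(|\cos(\pi t/2b)|,|\sin(\pi t/2b)|)$ for $t\le2Jb$, and $(P_t,Q_t)=(1,0)$ afterwards. Transposing \eqref{eq:yz} gives
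\[
x_t=\sigma^{j(t)}P_t\,y_{t-j(t)b}+Q_t\,z^{k(t)}_{t-2k(t)b},
\]
where $j(t)$ increases by one at each zero of $P$, and $k(t)$ at each zero of $Q$. Under $D_\sigma$, and with $j=j(s)-j(t)$,
\[
\cov(x_s,x_t)=\sigma^jP_sP_t\,c_{s-t-jb}+1_{\{k(s)=k(t)\}}Q_sQ_t\sum_l(-\sigma)^lc_{s-t+lb}.
\]
Averaging over $\sigma$ removes the terms with odd $j$ or odd $l$. Terms with $|j|>2$ or $|l|>2$ vanish. In a term $c_h$ with $|j|=2$, both $s$ and $t$ are within $|h|$ of a zero of $P$, so the term is small. The same holds for $|l|=2$, with $Q$ in place of $P$.

For $h=s-t$, there remains
\[
\big(1_{\{j(s)=j(t)\}}P_sP_t+1_{\{k(s)=k(t)\}}Q_sQ_t\big)c_h .
\]
If an indicator vanishes, the product next to it is $O(h^2/b^2)$. Since $P_sP_t+Q_sQ_t=1-O(h^2/b^2)$, the display equals $c_h$ plus a small term. This proves \eqref{eq:two}.

\emph{Step 4: Conclusion.} Let $\Psi_\sigma$ consist of the atoms $\psi(t)=b^{-1/2}w(t-2jb)e^{i\omega t}$ with $0\le j<J$ and $e^{ib\omega}=-\sigma$. By \eqref{eq:yz}, they give the Fourier coefficients of the $z^j$. Hence $\Psi_\sigma$ is a system, and
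\[
\Lc_{\Psi_\sigma}D_\sigma=0,\qquad \Vc_{\Psi_\sigma}(D_\sigma)=0,\qquad \Lc_{\Psi_\sigma}E_\sigma=-E_\sigma .
\]
By \eqref{eq:two}, $D_{-\sigma}=D_\sigma+2E_\sigma+O(\rho_n)$, so $\Lc_{\Psi_\sigma}D_{-\sigma}=D_\sigma-D_{-\sigma}+O(\rho_n)$.

Since $\Gamma_n$ is a compression and $f$ is Lipschitz in $\omega$,
\[
r_\psi(\Gamma_n)\le\iint\|f(u,\omega')-f(u_j,\omega)\|^2\Big|\sum_t\chi_t(u)\psi(t)e^{-it\omega'}\Big|^2\frac{du\,d\omega'}{2\pi}\lesssim(b/n)^{2\alpha}+b^{-2}.
\]
The term $b^{-2}$ comes from Parseval's identity for the first differences of $t\mapsto b^{-1/2}\chi_t(u)w(t-2jb)$. Write $D_{-\sigma}=2\Gamma_n-D_\sigma+R$ with $\|R\|\lesssim\rho_n$. Then $r_\psi(D_{-\sigma})\lesssim r_\psi(\Gamma_n)+\|RP_\psi\|^2$, whence $\Vc_{\Psi_\sigma}(D_{-\sigma})\lesssim\rho_n$. Corollary~\ref{cor:mix}(b) with $\gamma=1$ now connects $D_{+1}$ and $(D_{+1}+D_{-1})/2$ in both directions. The lemma follows from \eqref{eq:two} and \eqref{eq:tv}.
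\end{proof}

Iterating Lemma~\ref{lem:half} leaves a short series. The next lemma exchanges it with the help of the coefficients already extracted.

\begin{lemma}\label{lem:swap}
Let $D$ be a Whittle covariance of size $N$ with system $\Psi$. Let $G\ge L^{-1}\Id$ be a covariance of size $k$ with $\|G-\Id\|\le L\sqrt k$. Let $V:\R^k\to\R^N$ be a linear isometry with $|V^\top\psi|^2\le C_0/N$ for all $\psi\in\Psi$. Then $D\oplus G\leadsto D\oplus V^\top DV$ with error $O(N^{-1/2})$, where the constant also depends on $k$ and $C_0$.
\end{lemma}

\begin{proof}
Put $P=VV^\top$ and $A=D-\Id$. The orthogonal map $(x,y)\mapsto(x-Px+Vy,V^\top x)$ turns $D\oplus G$ into $\Sigma'=(D\oplus V^\top DV)+E$, where
\[
E_{11}=PAP-PA-AP+V(G-\Id)V^\top,\qquad E_{21}=V^\top A(\Id-P),\qquad E_{22}=0 .
\]
We have $A\psi=\psi\otimes a(\xi_\psi)$, and $\|Av\|\le L|v|$ for $v\in\C^N$. Hence $\|E\psi\|\lesssim N^{-1/2}$ and $\|\psi^*E\psi\|\lesssim N^{-1}$. It follows that $\Vc_\Psi(\Sigma')+\|\Pi_\Psi E\|\lesssim N^{-1/2}$. Apply Corollary~\ref{cor:mix}(a) and \eqref{eq:tv}.
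\end{proof}

We now complete the proof. By \eqref{eq:gam}, \eqref{eq:conv} and \eqref{eq:tv}, we may take the covariance of the series to be $\Gamma_T$. Fix a large $n_0$. Since $n/2\le n'\le2n/3$, we can iterate Lemma~\ref{lem:half} until the remaining length $k$ lies in $[n_0,2n_0]$. The total error in each direction is $O(\rho_{n_0}\log n_0)$. Let $D$, of size $N\asymp T$, be the Whittle covariance from the first step. As $T\to\infty$, the labels $(u_\psi,\omega_\psi)$ of its atoms become uniformly distributed on $[0,1]\times[-\pi,\pi]$.

Choose $k/2$ disjoint squares of side $\eta$ in $[0,1]\times(0,\pi)$, and let $D'$ be the covariance of Whittle data at their centres. For each square, form the normalized sum of the atoms with label in it. Let $V$ be the isometry for which $V^\top x$ lists $\sqrt2$ times the real and imaginary parts of the coefficients of $x$ along these sums. Then $\|V^\top DV-D'\|\lesssim\sqrt k\,\eta^\alpha$, which is at most $1/n_0$ for small $\eta$. Lemma~\ref{lem:swap} gives $D\oplus\Gamma_k\leadsto D\oplus D'$ with error $O(1/n_0)+o(1)$.

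For the converse, let $\chi_t$ be the functions defining $\Gamma_k$. Let $\tilde V$ be the real matrix with columns
\[
N^{-1/2}\sum_\psi\chi_t(u_\psi)e^{-it\omega_\psi}\psi,\qquad t=1,\dots,k .
\]
Convergence of Riemann sums gives $\tilde V^\top\tilde V\to\Id$ and $\tilde V^\top(D-\Id)\tilde V\to\Gamma_k-\Id$ in $\|\cdot\|$. By (A2), this is uniform in $f$ and $d$. Lemma~\ref{lem:swap} with $V=\tilde V(\tilde V^\top\tilde V)^{-1/2}$ gives $D\oplus D'\leadsto D\oplus\Gamma_k$ with error $o(1)$.

The resulting design has $T/2$ points, and both errors have limit superior $O(\rho_{n_0}\log n_0+1/n_0)$. It remains to let $n_0$ tend to infinity slowly with $T$. \qed

\subsection{Proof of Theorem \ref{theo:main}(ii)}

Let $g$ be a real function of $u$ alone, or an even real function of $\omega$ alone. Call $g$ \emph{admissible} if $|g|\le1/2$ and $g$ satisfies the bounds in (A2). The scalar matrix $\Op(g)=\Op_T(g)$ is then symmetric, and $\|\Op(g)\|_\op\le\sup|g|$. For a design with $n$ points, let $D_g$ be the $2n\times2n$ diagonal matrix that lists each $g(\xi_i)$ twice.

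\begin{lemma}\label{lem:lin}
If $\delta(\Wc_\xi,\Ec_T)<\delta$, there is a random $T\times2n$ matrix $B$ with $\|B\|_\op\le1$ and the following property. For every admissible $g$, the mixture of the laws $N(0,\Id+BD_gB^\top)$ is within $\delta$ of $N(0,\Id+\Op(g))$.
\end{lemma}

\begin{proof}
Fix $K$ and a kernel with error less than $\delta$. Consider $a=g\,vv^\top$, where $v$ is a unit vector in the span of $e_1,\dots,e_d$, and let $\Sigma$ satisfy (A3) with zero error. Let $Z\in\R^{2n\times d}$ and $X\in\R^{T\times d}$ be the first $d$ scores of the input and the output of the kernel. The laws of the other input scores do not depend on $(g,v)$. We let $d\to\infty$ with $T$ and $n$ fixed.

Under the target law, $\|XX^\top/d-\Id\|\le d^{-1/4}$ with probability tending to one, uniformly in $g$ and $v$. Outside this event, replace the output by a fixed matrix with $XX^\top=d\,\Id$. The law of $Xv$ is then within $\delta+o(1)$ of $N(0,\Id+\Op(g))$.

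Draw $v$ uniformly from the sphere. For $g=0$, it is independent of $(Z,X)$, and $ZZ^\top/d\to\Id$ in probability. Along a subsequence, $XZ^\top/d$ converges in law to a contraction $B$. Representing $v$ as a normalized Gaussian vector shows that $(Zv,Xv)$ converges in law to
\[
\big(z,\ Bz+(\Id-BB^\top)^{1/2}z'\big),
\]
where $z,z'$ are standard normal and $z,z',B$ are independent.

For general $g$, the law of $(v,Z,X)$ has density $q_g(Zv)$ with respect to its law for $g=0$. Here $q_g$ is the density of $N(0,\Id+D_g)$ with respect to $N(0,\Id)$. For $g=0$ the law of $Zv$ does not depend on $d$, so these densities are uniformly integrable. The same limit therefore holds with $z\sim N(0,\Id+D_g)$ and the same law of $B$. Its second component has the stated mixture law. The claim follows because $\TV$ is lower semicontinuous under weak convergence.
\end{proof}

Suppose that (ii) is false. Along a subsequence, Lemma~\ref{lem:lin} then holds with $\delta=o(1)$. By increasing $\alpha$ and $\beta$, which restricts the admissible functions up to a constant factor, we may assume that $1/(\alpha\wedge2)+1/(\beta\wedge2)=2$. Let $\kappa$ be a large number. The constants below do not depend on it, and $T\to\infty$ for fixed $\kappa$.

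\emph{Step 1: Two anticommuting matrices.} For an integer $H$, let $g_1(u)=\cos(\pi Tu/H)$ and $g_2(\omega)=\cos(H\omega)$. We distinguish two cases:
\begin{align*}
\beta\le1\le\alpha:&\qquad H=\lceil\kappa T^{1/(2\beta)}\rceil,&(p,q)&=(g_1,g_2);\\
\alpha<1<\beta:&\qquad H=\lfloor\kappa^{-1}T^{1/(2(\beta\wedge2))}\rfloor,&(p,q)&=(g_2,g_1).
\end{align*}
In both cases $H\to\infty$, $H=o(T)$, and $\mu T^{-1/2}q$ is admissible for $\mu=c/\kappa$.

Put $P=\Op(p)$ and $Q=\Op(q)$. One of these is diagonal with entries $\cos(\pi t/H)$. The other has entries $1/2$ at distance $H$ from the diagonal and zeros elsewhere. Hence
\begin{equation}\label{eq:anti}
PQ=-QP,\qquad\tr(P^2Q^2)\gtrsim T .
\end{equation}

\emph{Step 2: $B$ nearly intertwines $P$ and $D_p$.} Let $G$ be a fixed symmetric contraction. For a centred Gaussian vector $y$ with covariance at most $2\,\Id$, Bernstein's inequality shows that $y^\top Gy$ is within $\sqrt{\kappa T}$ of its mean with probability at least $1-2e^{-c\sqrt\kappa}$. Apply this to the target law in Lemma~\ref{lem:lin}, and to the mixture conditionally on $B$. For admissible $g$, we get
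\[
|\tr G(BD_gB^\top-\Op(g))|\le2\sqrt{\kappa T}
\]
outside an event of probability $O(e^{-c\sqrt\kappa})+o(1)$.

Now let $|g|\le1$, and let $\lambda g$ and $\lambda g^2$ be admissible. Expand the square below, use $BB^\top\le\Id$, and apply the last bound with $(\lambda g,\Op(g))$ and $(\lambda g^2,\Id)$ in place of $(g,G)$. Outside an event of the same order,
\begin{equation}\label{eq:kor}
\|\Op(g)B-BD_g\|^2\le\tr\Op(g^2)-\tr\big(\Op(g)^2\big)+C\sqrt{\kappa T}/\lambda .
\end{equation}
The difference of traces is $0$ for functions of $u$, and $h/2$ for $g=\cos(h\omega)$. We deduce that
\begin{equation}\label{eq:int}
\|PB-BD_p\|^2\lesssim\kappa^{-1/2}T .
\end{equation}
If $\alpha\vee\beta\le2$, take $g=p$ and $\lambda=c\kappa T^{-1/2}$.

If $\alpha>2$, take $g(u)=u$ and $\lambda=c$. Since $p$ is $(\pi T/H)$-Lipschitz and $H\ge\kappa T^{3/4}$, entrywise comparison bounds the left side of \eqref{eq:int} by $C(T/H)^2\sqrt{\kappa T}\le C\kappa^{-3/2}T$.

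If $\beta>2$, take $g=\cos\omega$ and $\lambda=c$. The matrix $S=\Op(g)$ has eigenvalues $\cos\phi_k$, where $\phi_k=\pi k/(T+1)$. Let $\mathcal T_H$ be the Chebyshev polynomial of degree $H$. The contractions $\mathcal T_H(S)$ and $P$ agree outside their first and last $H$ rows, so $\|\mathcal T_H(S)-P\|^2\lesssim H$. For $\phi,\omega\in[0,\pi]$,
\[
\sin\phi\,|\cos H\phi-\cos H\omega|\le\pi H|\cos\phi-\cos\omega| .
\]
Evaluate $\|\mathcal T_H(S)B-BD_p\|^2$ in the eigenbasis of $S$. The rows with $\sin\phi_k<\kappa^{-1/2}$ contribute $O(\kappa^{-1/2}T)$. By \eqref{eq:kor}, the other rows contribute $O(\kappa H^2\sqrt{\kappa T})=O(\kappa^{-1/2}T)$. This proves \eqref{eq:int}.

\emph{Step 3: A distinguishing test.} Let $G=P^2Q$ and $W=BD_qB^\top$. By \eqref{eq:anti}, $G$ is symmetric and $PQP=-G$. Since $D_p$ and $D_q$ commute, \eqref{eq:int} shows that $P^2W$ and $PWP$ are both within $O(\kappa^{-1/4}\sqrt T)$ of $BD_p^2D_qB^\top$. Therefore
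\[
2\tr(GW)=\tr Q(P^2W-PWP)=O(\kappa^{-1/4}T).
\]

Apply Lemma~\ref{lem:lin} to $g=\mu T^{-1/2}q$, and consider the statistic $y^\top Gy-\tr G$. By \eqref{eq:anti} and the Cauchy--Schwarz inequality, $\tr G^2\asymp T$. So the statistic is asymptotically normal with variance $\asymp T$, both under the target law and conditionally on $B$, uniformly in $B$. Its mean under the target law is $\mu T^{-1/2}\tr(P^2Q^2)\gtrsim\mu\sqrt T$. Given a $B$ satisfying \eqref{eq:int}, its mean is $O(\mu\kappa^{-1/4}\sqrt T)$.

The probability that the statistic is positive is thus at least $1/2+c\mu-o(1)$ under the target law. Under the mixture it is at most $1/2+C\mu\kappa^{-1/4}+Ce^{-c\sqrt\kappa}+o(1)$. Since $\mu\asymp1/\kappa$, this contradicts $\delta=o(1)$ when $\kappa$ is large. \qed

\subsection{Proof for Section \ref{sec:ar}}

\begin{proof}[Proof of Lemma~\ref{lem:ar}]
Take $f=GG^*$ with $G(u,\omega)=(\Id-e^{-i\omega}B(u))^{-1}$. Then $f\ge\Id/4$, and the Neumann series gives (A1) and (A2). Put $B_{t,j}=B(t/T)\cdots B((t-j+1)/T)$, with $B_{t,0}=\Id$. For $h\ge0$ we have $\Sigma_{t+h,t}=\sum_{j\ge0}B_{t+h,j+h}B_{t,j}^*$. Replacing the factors by $B(t/T)$ one at a time yields
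\[
\|\Sigma_{t+h,t}-c_h(t/T)\|\lesssim T^{-1}\sum_{j\ge0}(2j+h)^2q^{2j+h-1},
\]
where we may assume $q>0$. Summing the squares over $t$ and $h$ gives (A3).
\end{proof}

\end{document}
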